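\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{construction}{Construction}

\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\Find}{\textsc{Find}}
\newcommand{\Scan}{\textsc{Scan}}
\newcommand{\Grow}{\textsc{Grow}}

\title{Tight Bounds for Converting Online Algorithms\\ to Local Computation Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local computation algorithm (LCA) returns any requested part of a solution after reading only a small part of the input. Reingold and Vardi (2014) showed that on $d$-light graphs, with $d$ constant, every efficient neighborhood-dependent online algorithm gives an LCA with time $O(\log n\log\log n)$ and space $O(\log^2 n)$, and another with these two bounds exchanged. They asked whether both bounds can be $O(\log n\log\log n)$ at once.

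We prove the following. (1) The optimal time for this conversion is $\Theta(\log n/\log\log\log n)$. The upper bound is deterministic, and the lower bound holds for all LCAs. (2) Time $O(\log n\log\log n)$ is possible with only $O(\log n)$ bits of space, which answers their question. (3) The expected time can be reduced from $O(\log\log n)$ to $2^{O(\log^* n)}$. (4) When $d$ grows, $2^{\Omega(d)}$ queries are necessary, so a conversion with polylogarithmic time exists exactly when $d=O(\log\log n)$.
\end{abstract}

\section{Introduction}

Suppose that the nodes of a very large network occasionally need to know whether they belong to a maximal independent set. Computing and storing the whole set is wasteful if few of them ever ask. A \emph{local computation algorithm} (LCA) handles each inquiry\footnote{Following \cite{RV14}, an \emph{inquiry} is a request made to the LCA, and a \emph{query} is an access by the LCA to the graph.} separately, with little time and memory, and still guarantees that all its replies describe one solution.

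The model is due to Rubinfeld, Tamir, Vardi and Xie \cite{RTVX11}. A general way to design LCAs, developed in \cite{NO08,ARVX12,MRVX12}, is to run an online algorithm on a random order of the vertices and to evaluate only the decisions on which the inquired vertex depends. Reingold and Vardi \cite{RV14} gave this method its general form. They consider \emph{neighborhood-dependent} online algorithms, in which a vertex decides according to the decisions of its earlier neighbors. Their inputs are \emph{$d$-light} graphs, a class of distributions that includes graphs of degree at most $d$ and the random graph $G(n,d/n)$. For constant $d$ they obtain an LCA with time $O(\log n\log\log n)$ and space $O(\log^2n)$, and one with time $O(\log^2n)$ and space $O(\log n\log\log n)$. Both make $O(\log n)$ queries, and both have expected time $O(\log\log n)$. They leave open whether time and space can both be $O(\log n\log\log n)$, or even $O(\log n)$.

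In this work we replace the random order by deterministic orders in which vertices of high degree arrive first. This improves both of their LCAs, and it leads to the exact time complexity of the conversion.

\subsection{Our Contributions}

Let $G$ be a $d$-light graph on $n$ vertices, with $d$ constant. Let $F$ be a search problem that is solved by an efficient neighborhood-dependent online algorithm. Our main result (Theorem~\ref{thm:main}) gives:
\begin{enumerate}
\item A deterministic LCA for $F$ with time $O(\log n/\log\log\log n)$ and space $O(\log^2n/\log\log n)$.
\item An LCA for $F$ with time $O(\log n\log\log n)$ and space $O(\log n)$.
\end{enumerate}
The bounds hold for all inquiries simultaneously with probability at least $1-1/n$, and the replies are always correct. The expected time of both LCAs is $2^{O(\log^*n)}$. The second LCA settles the open problem of \cite{RV14}, using a constant number of machine words.

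The time of the first LCA is optimal. We exhibit a variant of two-choice load balancing for which every LCA makes
\[
\Omega\left(2^{\Omega(d)}+\frac{\log n}{\log\bigl(2+\frac{\log\log n}{d}\bigr)}\right)
\]
queries on some $d$-light distribution (Theorem~\ref{thm:lower}). We match this bound up to a constant factor for all $d\le\log\log n/(\log\log\log n)^2$ (Theorem~\ref{thm:growing}). Reingold and Vardi showed that random orders do not give polylogarithmic time when $d=\omega(\log\log n)$, and left open whether another method does. The first term shows that no general method does.

The triple logarithm arises as follows. Vertices of degree up to $T\approx\log\log n/\log\log\log n$ can be ordered by a local coloring, at a cost of $T^{O(T)}\le\sqrt{\log n}$ queries. Each edge at a vertex of larger degree costs a factor of about $T$ in probability. Hence such vertices form clusters with $O(\log n/\log T)$ edges, and if they arrive first, their decisions depend only on their own cluster.

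For the space bound we must explore a cluster while holding only $O(1)$ vertex names. We choose the order so that every vertex $u$ that matters lies within distance $O(\deg u+\log^*n)$ of the inquired vertex. Walking to a vertex of high degree then costs no more than reading its adjacency list. A ball-growing procedure ensures that only a few such walks are needed per vertex, rather than one per edge.

Some questions remain. We achieve time and space both $O(\log n)$ on $G(n,d/n)$ and similar distributions (Theorem~\ref{thm:random}), but not on all $d$-light graphs. We do not match the lower bound for $d$ between $\log\log n/(\log\log\log n)^2$ and $\log\log n$. Finally, like the main theorem of \cite{RV14}, our theorems are stated for online algorithms on vertices, and we make no claim about algorithms on edges.

\subsection{Related Work}

Apart from \cite{RV14}, the closest work is that of Even, Medina and Ron \cite{EMR18}, from which we take the idea of deriving the order from a coloring. They simulate greedy algorithms deterministically with $\Delta^{O(\Delta^2)}\log^*n$ queries on graphs of maximum degree $\Delta$. For constant $\Delta$ this is better than our bounds. However, a $d$-light graph with constant $d$ may have $\Delta=\Theta(\log n/\log\log n)$, and their bound is then far from polylogarithmic.

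A better dependence on $\Delta$ is known for particular problems, such as coloring \cite{FHK16} and maximal independent set \cite{YYI12,LRY17,Gha22}. In particular, Ghaffari \cite{Gha22} computes a maximal independent set with $\poly(\Delta)\log n$ queries. Our lower bound shows that this result cannot extend to all neighborhood-dependent algorithms. Even for maximal independent set, we know of no earlier LCA with $o(\log n)$ queries on $d$-light graphs. Lower bounds for other problems appear in \cite{GHLMS15,FPV18,BGR21}, and Peng \cite{Peng26} studies which query complexities occur for locally checkable problems on graphs of constant degree.

Several of our tools are adapted from earlier work. Treating small exceptional components separately goes back to Beck \cite{Beck91}. Our coloring combines the methods of Cole and Vishkin \cite{CV86,GPS88}, Linial \cite{Lin92}, and Barenboim, Elkin and Goldenberg \cite{BEG18} (see also \cite{Maus21}). Ball growing is due to Awerbuch \cite{Awe85}. Representing a vertex by a path of ports comes from \cite{RV14}, and our fingerprints follow the small-bias constructions of \cite{AGHP92,MRRR14}. The lower bound uses a layered argument of the kind used to analyze two-choice allocation \cite{ABKU99,KP06}.

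\subsection{Paper Organization}

Section~\ref{sec:prelim} contains the definitions and two tools. In Section~\ref{sec:light} we bound the degrees in connected subsets of a $d$-light graph. Section~\ref{sec:order} defines the two orders and the region of the graph that determines a reply, and Section~\ref{sec:size} bounds the size of this region. We construct the LCAs in Section~\ref{sec:lca} and prove the lower bounds in Section~\ref{sec:tight}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $n$ is assumed to be large. We write
\[
\ell=\lceil\log n\rceil,\qquad \lambda=\lceil\log\ell\rceil .
\]
The input is a simple graph $G=(V,E)$ with $V=[n]=\{1,\dots,n\}$, and we call the number of a vertex its \emph{name}. For $S\subseteq V$, let $N(S)$ be the set of vertices outside $S$ that have a neighbor in $S$, and let $\vol(S)=\sum_{u\in S}\deg u$. A query returns either $\deg u$ or the $i$th entry in the adjacency list of $u$. The index $i$ is a \emph{port} of $u$, and the lists may be in any order.

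We use a RAM with words of $\Theta(\log n)$ bits and the usual arithmetic and Boolean operations. Space is measured in bits. We assume that $O(1)$ words depending only on $n$ (masks, thresholds and a prime) are precomputed. The lowest set bit of a word can then be found in constant time \cite{FW93}.

\subsection{Local Computation Algorithms}

The definitions in this subsection are those of \cite{RV14}.

\begin{definition}[LCA]\label{def:lca}
A \emph{$(t,s,\delta)$-LCA} for a search problem answers each inquiry in time $t$ and space $s$, except with probability $\delta$. The space includes any random seed. For every fixing of the randomness, the replies to all inquiries must form one feasible solution.
\end{definition}

When the graph is drawn from a distribution, probabilities and expectations are taken over both the graph and the coins of the LCA.

\begin{definition}[Neighborhood-dependent online algorithm]
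Given an order of $V$, a \emph{neighborhood-dependent online algorithm} $\mcA$ computes a value $f(u)$ for each vertex in turn. The input of the call for $u$ consists of $u$ and the pairs $(x,f(x))$ for the earlier neighbors $x$ of $u$, listed in order of arrival. The algorithm \emph{solves} $F$ if $f$ is feasible for $F$ for every graph and every order. It is \emph{crisp} if each call takes time and space linear in the number of input words and returns $O(1)$ bits.
\end{definition}

We supply the input of a call as a stream, and we do not count the private memory of the call in the space of the LCA. The analysis of the space-efficient construction in \cite{RV14} does not count it either. For greedy maximal independent set, for example, this memory is $O(1)$ words.

\begin{definition}[$d$-light]
An \emph{exposure process} starts at a vertex and repeatedly exposes a neighbor of the set $S$ of exposed vertices. It learns all edges at each vertex that it exposes. A distribution on graphs is \emph{$d$-light} if the following holds at every step of every such process. Conditioned on the edges learned so far, if $u$ is the next vertex to be exposed, then $|N(u)\setminus S|$ is stochastically dominated by the binomial distribution $B(\alpha,d/\alpha)$ for some $d\le\alpha\le n$.
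\end{definition}

Our upper bounds use only one consequence of this definition. Under the same conditioning, for every integer $y\ge0$,
\begin{equation}\label{eq:tail}
\Pr\bigl[|N(u)\setminus S|\ge y\bigr]\le\binom{\alpha}{y}\Bigl(\frac d\alpha\Bigr)^y\le\frac{d^y}{y!}.
\end{equation}
This inequality remains true when $d$ is increased, so we assume that $d\ge1$.

\subsection{Dictionaries and Fingerprints}

\begin{theorem}[P\v{a}tra\c{s}cu and Thorup \cite{PT14}]\label{thm:pt}
A set of $w^{O(1)}$ integers of $w$ bits can be maintained deterministically on a $w$-bit RAM, in a linear number of words, with constant time for insertion, deletion, predecessor, rank and select.
\end{theorem}

When we cannot afford to store names, we use fingerprints of variable length. Let $K\subseteq[n]$ be partitioned into classes. Give each $x\in K$ an integer \emph{weight} $b(x)\ge8\lambda$ that depends only on its class. For a prime $P$, draw $\alpha,\beta\in\F_P$ uniformly and independently, and put $\psi(z)=\beta(\alpha+z)^\ell\bmod P$. For $t\in[\ell]$, the $t$th \emph{digit} of $x$ is the $b(x)$-bit number
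\[
g(x,t)=\bigl\lfloor 2^{b(x)}\psi(x+tn)/P\bigr\rfloor .
\]
Let $h(x)$ be the least $t\ge1$ such that no other element of the class of $x$ has the same first $t$ digits, and let $h(x)=\infty$ if there is no such $t$. The next lemma is proved in Appendix~\ref{app:hash}.

\begin{lemma}\label{lem:hash}
For every constant $C$ there is a prime $P=n^{O(1)}$ with the following property. Whenever $\sum_{x\in K}b(x)\le C\ell$, we have $\sum_{x\in K}b(x)h(x)=O(\ell)$ with probability at least $1-n^{-3}$.
\end{lemma}

In this setting, a digit is computed by repeated squaring in $O(\lambda)$ time and $O(\ell)$ bits.

\section{Connected Sets in $d$-light Graphs}\label{sec:light}

Define
\[
\phi(x)=\log\max\{1,x/d\},\qquad \Phi(S)=\sum_{u\in S}\deg u\cdot\phi(\deg u).
\]
By \eqref{eq:tail}, one expects a set $S$ to occur with probability about $2^{-\Phi(S)}$. The difficulty is that \eqref{eq:tail} controls only the edges to unexposed vertices, so a vertex that is exposed late can have a large degree at no cost. We avoid this by exposing vertices of large degree as early as possible.

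\begin{definition}[Surplus]
The \emph{surplus} of a vertex $v$ is the least $Z\ge0$ such that $\Phi(S)\le14\vol(S)+2Z$ for every connected set $S$ containing $v$.
\end{definition}

\begin{lemma}\label{lem:surplus}
In a $d$-light graph, the surplus of any fixed vertex $v$ satisfies $\Pr[Z>s]\le2^{-s}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Every binary string defines an exposure process, as follows. The process first exposes $v$. After exposing a vertex, it goes through the neighbors of that vertex in order of names and reads one block $1^a0$ for each. If $a>0$, the neighbor is \emph{announced} with priority $a$. The process then exposes the announced, unexposed vertex of highest priority, breaking ties by name. It stops when there is no such vertex or the string runs out.

A \emph{code of size $M$} consists of a string of length $2M$ and a sequence of nonnegative integers $y_1,\dots,y_k$ with $k\le M$ and $\sum y_i\le M$. Writing the sequence as $1^{y_1}0\cdots1^{y_k}0$ and padding with ones shows that there are at most $4^M$ sequences. So there are at most $16^M$ codes of size $M$. A code is \emph{realized} if its process exposes at least $k$ vertices and, for each $i\le k$, the $i$th of them has at least $y_i$ neighbors that were not exposed before it. By \eqref{eq:tail}, this has probability at most $2^{-\kappa}$, where
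\[
\kappa=\sum_{i=1}^k\log\max\{1,\,y_i!/d^{y_i}\}.
\]

Now fix the graph and a connected set $S\ni v$ with $M=\vol(S)\ge1$. Announce each $x\in S\setminus\{v\}$ at its first appearance, with priority $\deg x$, and announce nothing else. This takes $M$ zeros and at most $M$ ones, and we pad the string to length $2M$. The process exposes exactly $S$, say in the order $u_1,\dots,u_k$. Let $y_i$ be the number of neighbors of $u_i$ outside $\{u_1,\dots,u_{i-1}\}$. This gives a realized code of size $M$, and we compare its $\kappa$ with $\Phi(S)$.

Call the first exposed endpoint of an edge its \emph{owner}. Then $A=\sum_iy_i\,\phi(\deg u_i)$ is the sum of $\phi(\deg o)$ over the edges that meet $S$, where $o$ denotes the owner. Consider $u\in S$ and an edge $uo$ owned by $o$. Unless $o$ is the first exposed neighbor of $u$, the vertex $u$ had already been announced when $o$ was chosen, and so $\deg u\le\deg o$. There is at most one exceptional edge for each $u$, and $\phi(\deg u)\le\deg u$. Hence $\Phi(S)\le2A+M$.

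Next, $e^x\ge x^y/y!$ implies $\log(y!/d^y)\ge y\log(x/d)-1.5x$. Applying this with $x=\deg u_i$ and $y=y_i$ gives $\kappa\ge A-1.5M$. Therefore $\Phi(S)\le2\kappa+4M$.

It follows that if $Z>s$, then for some $M\ge1$ a code of size $M$ with $\kappa>5M+s$ is realized. This has probability at most $\sum_{M\ge1}16^M2^{-5M-s}=2^{-s}$.
\end{proof}

\begin{corollary}\label{cor:surplus}
Let $S\ni v$ be connected, and let $X\subseteq S$ consist of vertices of degree at least $2^{28}d$. Then
\begin{equation}\label{eq:heavy}
28\vol(X)\le\Phi(X)\le28\vol(S\setminus X)+4Z.
\end{equation}
Moreover, $\vol(S)\le2^{29}d|S|+Z$.
\end{corollary}

\begin{proof}
The first inequality holds because $\phi\ge28$ on the degrees in $X$. Thus $\Phi(X)\le\Phi(S)\le14\vol(S\setminus X)+\Phi(X)/2+2Z$, which gives the second. For the last statement, let $X$ contain all vertices of $S$ of degree at least $2^{28}d$.
\end{proof}

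\section{Ordering by Degree and Color}\label{sec:order}

Let $D_0$ be the least power of two that is at least $\max\{4,\log^*n\}$, and let $D_j=2^jD_0$. We divide the vertices into \emph{classes}
\[
V_0=\{u:\deg u\le D_0\},\qquad V_j=\{u:D_{j-1}<\deg u\le D_j\}\quad(j\ge1).
\]

\subsection{Coloring a Class}

Distributed algorithms that use $O(D)$ colors on graphs of degree $D$ are well known. We need one whose sequential simulation takes little time and space, so we describe it in full. Fix $j$, write $D=D_j$, and let $q<4D$ be the least prime larger than $2D$. In this subsection, ``neighbor'' means a neighbor in $V_j$. Each vertex holds a vector over $\F_q$, and neighbors always hold different vectors.

\paragraph{Step 1.}
For each $i\le D$, let $\pi_i(u)$ be the endpoint of port $i$ of $u$, provided that it exists and lies in $V_j$. Start with $c_i(u)=u$. In one iteration, every $u$ finds the lowest bit position $p$ in which $c_i(u)$ and $c_i(\pi_i(u))$ differ, taking $p=0$ if $\pi_i(u)$ is undefined. It then replaces $c_i(u)$ by $2p$ plus the $p$th bit of $c_i(u)$. This preserves $c_i(u)\ne c_i(\pi_i(u))$. After a fixed number $\log^*n+O(1)$ of iterations, all values are less than $6$ \cite{CV86}. The vector of $u$ is $(c_1(u),\dots,c_D(u),0,0)$.

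The final value of $c_i(u)$ can be computed by walking along $u,\pi_i(u),\pi_i(\pi_i(u)),\dots$ and keeping only the latest value obtained for each iteration. This takes $O((\log^*n)^2)$ time and $O(\ell)$ bits.

\paragraph{Step 2.}
Write the vector of $u$ as $(a_1,b_1,\dots,a_r,b_r)$. For each neighbor, take the first $k$ at which its pair $(a_k',b_k')$ differs from $(a_k,b_k)$. The neighbor forbids $t\in\F_q$ if $a_kt+b_k=a_k't+b_k'$, which happens for at most one $t$. The vertex $u$ takes the least $t$ that is not forbidden, and its new vector is $(t,a_1t+b_1,\dots,a_rt+b_r)$. Neighbors that take the same $t$ still differ in the entry that comes from pair $k$. One round reduces the length from $2^s+2$ to $2^{s-1}+2$, so after $\log D$ rounds the length is $3$.

\paragraph{Step 3.}
Write the vector of $u$ as $(a,b,\rho)$, where $\rho$ denotes the remaining entries. The neighbors with the same $\rho$ are the \emph{rivals} of $u$. If $a=0$, then $u$ takes the value $b$ immediately. Otherwise $u$ takes the value $at+b$ at the first time $t\in\{0,\dots,q-1\}$ at which this value differs
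\begin{itemize}
\item from $a't+b'$ for every rival $(a',b',\rho)$, and
\item from every value taken by a rival before time $t$.
\end{itemize}
Each rival excludes at most two times, and $q>2D$, so such a time exists. The two conditions ensure that rivals take different values. The new vector of $u$ is its value followed by $\rho$. We perform this step twice, which leaves a single entry, the \emph{color} $\chi(u)\in\{0,\dots,q-1\}$.

\medskip
A \emph{visit} to a vertex is one pass over its ports, with access to the data stored for its neighbors.

\begin{lemma}\label{lem:color}
The map $\chi$ is a proper coloring of $G[V_j]$. Let $Y\subseteq V_j$, and run Steps 2 and 3 on $G[Y]$, starting from the true vectors of Step 1.
\begin{enumerate}
\item The result is $\chi(u)$ for every $u$ whose ball of radius $9D$ in $G[V_j]$ is contained in $Y$.
\item If $D\log D=O(\ell)$, then the three steps take $O(D\log D)$ bits, $O(\log D)$ visits and $O(D\log^2D+D(\log^*n)^2)$ further time per vertex of $Y$, with $O(\ell)$ bits of scratch space.
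\end{enumerate}
\end{lemma}

\begin{proof}
Neighbors hold different vectors throughout, so $\chi$ is proper. Steps 2 and 3 consist of $\log D+2q\le9D$ rounds of communication between neighbors, which proves the first claim.

For the second claim, find $q$ by a sieve. A vector fits in $O(1)$ words, so the first entry in which two vectors differ is found in constant time. A linear equation over $\F_q$ is solved in $O(\log D)$ time. Thus a round of Step 2 takes one visit and $O(D\log D)$ time per vertex. In Step 3, each vertex keeps a table of $q$ bits for its excluded times. One visit fills in the times excluded by the first condition. We then sweep over $t$. When a vertex takes a value, we visit it once more and mark, for each undecided rival, the time at which that rival would reach the same value.
\end{proof}

\subsection{The Two Orders and the Explored Region}

Let $\eps\le1/2$ be a positive absolute constant, to be fixed in Section~\ref{sec:plain}. Let $T=D_J$ be the largest power of two with $T^{30T}\le\ell^\eps$. Then $T=\Theta(\lambda/\log\lambda)$. A vertex is \emph{heavy} if its degree exceeds $T$, and \emph{light} otherwise.

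\begin{definition}[The orders]
In the order $\Pi_2$, the classes arrive in decreasing order of $j$. Within a class, vertices arrive by increasing color, and ties are broken by name. In the order $\Pi_1$, the heavy vertices arrive first, in order of names, and the light vertices follow as in $\Pi_2$.
\end{definition}

\begin{definition}[The explored region]
Fix an inquiry $v$. For $j=0,1,\dots$, the \emph{entries} of class $j$ are the vertices of $V_j$ that lie in $\{v\}\cup N(W_0\cup\dots\cup W_{j-1})$. The set $W_j$ consists of the vertices at distance at most $13D_j$ from these entries in $G[V_j]$.

Put $W=W_0\cup\dots\cup W_J$ and $W^+=\{v\}\cup W\cup N(W)$. Let $L$ be the set of light vertices in $W^+$. Let $X$ be the union of those components of the subgraph induced by the heavy vertices that meet $W^+$. Finally, let
\[
U=L\cup X,\qquad R_1=W\cup X,\qquad R_2=\bigcup_jW_j .
\]
\end{definition}

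The set $U$ is connected and contains $v$. Also $W_j\subseteq X$ for $j>J$, so $R_2\subseteq R_1\subseteq U$. By induction on $j$, every vertex of $W_j\cup N(W_j)$ is reached from $v$ through $W_0\cup\dots\cup W_j$ by a path of length at most
\begin{equation}\label{eq:depth}
\sum_{i\le j}(13D_i+1)\le28D_j .
\end{equation}

\begin{lemma}\label{lem:correct}
Let $i\in\{1,2\}$. For each class that $\Pi_i$ orders by color, compute colors on $G[W_j]$ as in Lemma~\ref{lem:color}. Order $R_i$ by the rule for $\Pi_i$ with these colors, and run $\mcA$ on $G[R_i]$. Then $v$ receives the same value as in the run of $\mcA$ on $G$ in the order $\Pi_i$.
\end{lemma}

\begin{proof}
Call $u$ \emph{relevant} if it is reached from $v$ by a path on which each vertex arrives, under $\Pi_i$, before the preceding vertex of the path. If $i=1$, such a path stays among the heavy vertices once it reaches one. Apart from this, the class index never decreases along the path, and within a class the color strictly decreases. So the stretch of the path in a colored class $V_j$ has fewer than $4D_j$ edges. By induction along the path, each such stretch begins at an entry and lies in $W_j$. For $i=1$, the heavy part of the path lies in $X$. Hence all relevant vertices are in $R_i$.

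A relevant vertex in a colored class $V_j$, and all its neighbors in $V_j$, are within distance $4D_j$ of an entry in $G[V_j]$. By Lemma~\ref{lem:color} they receive their true colors. Therefore each relevant vertex has the same earlier neighbors in both runs, in the same order, and these neighbors are relevant too. By induction on the arrival time, the two runs agree on all relevant vertices.
\end{proof}

\section{The Size of the Explored Region}\label{sec:size}

\subsection{Bounds with High Probability}

By \eqref{eq:depth}, every vertex of $L$ is reached from $v$ by a path of at most $28T$ edges through light vertices. So in every graph,
\begin{equation}\label{eq:light}
\vol(L)\le T^{28T+2}\le\ell^\eps .
\end{equation}

\begin{lemma}\label{lem:whp}
Let $G$ be $d$-light, with $2^{28}d\le T$. With probability at least $1-n^{-3}$,
\[
\Phi(X)=O(\ell),\qquad \vol(X)=O\Bigl(\frac{\ell}{\log(T/d)}\Bigr),\qquad |X|=O\Bigl(\frac{\ell}{T\log(T/d)}\Bigr).
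\]
If $d$ is constant, then in this event $\sum_{u\in X}\deg u\log\deg u=O(\ell)$, $\vol(U)=O(\ell/\log\lambda)$ and $|U|=O(\ell/\lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:surplus}, $Z\le3\ell$ with the stated probability. Apply \eqref{eq:heavy} with $S=U$ and use \eqref{eq:light} to get $\Phi(X)=O(\ell)$. The other bounds follow because every degree in $X$ exceeds $T$.
\end{proof}

\subsection{Expected Size}

\begin{lemma}\label{lem:moments}
Let $G$ be $d$-light with $d$ constant, and let $\sigma=D_0+\vol(U)$. For every constant $k$, we have $\expect[\sigma^k]=2^{O(\log^*n)}$.
\end{lemma}

\begin{proof}
Let $B_r$ be the ball of radius $r$ around $v$. Since $|B_{r+1}|\le1+\vol(B_r)$, the last statement of Corollary~\ref{cor:surplus} gives $\vol(B_r)\le2^{O(r+1)}(1+Z)$ by induction. Let $j\le J$ be the largest index with $W_j\ne\emptyset$, or $0$ if there is none. By \eqref{eq:depth}, $L\subseteq B_{28D_j}$. Together with \eqref{eq:heavy}, this gives
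\[
\sigma\le2^{cD_j}(1+Z)
\]
for a constant $c$.

Suppose that $j\ge1$ and $D_j\ge2^{29}d$. There is a path of at most $28D_j$ edges from $v$ to a vertex of degree more than $D_j/2$. Apply \eqref{eq:heavy} to this path and to its vertices of degree at least $2^{28}d$. We obtain
\[
\frac{D_j}{2}\log\frac{D_j}{2d}\le O(D_j)+4Z .
\]
Hence for every fixed $\eta>0$, we have $D_j\le D_0+O(1)+\eta Z$ in all cases. Take $\eta=1/(2ck)$. Then $\sigma^k\le2^{O(D_0)}\,2^{Z/2}(1+Z)^k$, and $\expect[2^{Z/2}(1+Z)^k]=O(1)$ by Lemma~\ref{lem:surplus}.
\end{proof}

\section{From Online Algorithms to LCAs}\label{sec:lca}

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-light graph with $d$ constant, and let $F$ be solved by a crisp neighborhood-dependent online algorithm $\mcA$. Then $F$ has
\begin{enumerate}
\item a deterministic $\bigl(O(\log n/\log\log\log n),\ O(\log^2n/\log\log n),\ 1/n\bigr)$-LCA, and
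\item an $\bigl(O(\log n\log\log n),\ O(\log n),\ 1/n\bigr)$-LCA.
\end{enumerate}
For both LCAs, the bounds hold for all $n$ inquiries simultaneously with probability at least $1-1/n$. The expected time per inquiry is $2^{O(\log^*n)}$, and the expected space is $O(\log n)$.
\end{theorem}

The $i$th LCA carries out the computation of Lemma~\ref{lem:correct} for the order $\Pi_i$. It is therefore consistent on every graph, and its replies do not depend on any coins. The rest of the proof concerns the implementation.

\subsection{A Plain Procedure}\label{sec:plain}

We first describe a slow implementation. For each vertex $u\ne v$ that it discovers, it keeps a \emph{record} that does not contain the name of $u$. The record holds a \emph{link} instead: a pointer to the record of a neighbor, called the parent, and the port of the parent that leads to $u$. The links form a tree rooted at $v$. To \emph{fetch} the name of $u$, we follow the links up to $v$ and then query the ports on the way down.

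The \emph{plain procedure} looks up a name by fetching all records and comparing. In this way it builds $R_i$, computes the colors and runs $\mcA$. It records only vertices of $U$ and holds $O(1)$ names at a time. Let $\sigma'\le\sigma$ be $D_0$ plus the total degree of the vertices recorded so far. There is an absolute constant $a\ge1$ such that the procedure has used $O((\sigma')^a)$ time and $O(\ell+(\sigma')^a)$ bits. We fix $\eps=1/(2a)$.

Each LCA works in up to three phases.
\begin{enumerate}
\item Run the plain procedure, and abandon it if $\sigma'$ is about to exceed $\ell^\eps$. This takes $O(\sqrt\ell)$ time and $O(\ell)$ bits.
\item Run the corresponding construction below, and abandon it if it is about to exceed the time or space stated in the theorem.
\item Run the plain procedure with no limit.
\end{enumerate}
Phases 2 and 3 are reached only if $\ell<\sigma^{1/\eps}$. So the total time is always $\sigma^{O(1)}$, and the total space is always $O(\ell)+\sigma^{O(1)}$. Lemma~\ref{lem:moments} now gives the expected bounds.

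It remains to show that phase 2 finishes with probability at least $1-2n^{-3}$, since a union bound over $v$ then completes the proof. From now on we assume that the event of Lemma~\ref{lem:whp} holds.

\subsection{Optimal Time}

\begin{construction}\label{con:time}
Keep the names of the discovered vertices in the dictionary of Theorem~\ref{thm:pt}. Compute $W_0,\dots,W_J$ and $X$ by breadth-first search, and color $W_0,\dots,W_J$. Then run $\mcA$ on $X$ in order of names, and after that on $W$.
\end{construction}

Since $|U|\le\ell$, each dictionary operation takes constant time. By \eqref{eq:light} and Lemma~\ref{lem:color}, the work on light vertices takes $\sqrt\ell\,\poly(\lambda)$ time. The select operation lists $X$ in order of names. A temporary dictionary sorts the earlier neighbors of a heavy vertex in linear time, and $\mcA$ is crisp. So the work on heavy vertices takes $O(\vol(X))$ time.

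The total time is $O(\ell/\log\lambda)$. We store $O(1)$ words per vertex of $U$, which is $O(\ell^2/\lambda)$ bits. This proves the first part of Theorem~\ref{thm:main}.

\subsection{Logarithmic Space}

Give each $u\in V_j$ the weight $b(u)=8\lambda+D_j\log D_j$. Since $T\log T=\Theta(\lambda)$, this is $O(\lambda)$ for light vertices and $O(\deg u\log\deg u)$ for heavy ones. By \eqref{eq:light} and Lemma~\ref{lem:whp}, $\sum_{u\in U}b(u)=O(\ell)$. The set $U$ depends only on $G$ and $v$, so we can apply Lemma~\ref{lem:hash} with $K=U$. Except with probability $n^{-3}$,
\begin{equation}\label{eq:budget}
\sum_{u\in U}b(u)h(u)=O(\ell).
\end{equation}
We assume \eqref{eq:budget}, and we show that each $u\in U$ accounts for $O(b(u)h(u))$ bits and $O(\lambda\,b(u)h(u))$ time.

\paragraph{Records.}
Memory is allocated consecutively in an array of $O(\ell)$ bits, so a pointer takes $O(\lambda)$ bits. In addition to its link, the record of $u$ contains:
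\begin{itemize}
\item the class of $u$, a label $\delta(u)$, a second link, and $O(1)$ flags, counters and list pointers;
\item one \emph{mark} bit for each port;
\item the list of the ports of $u$, sorted by the names of their endpoints;
\item room for the data of Lemma~\ref{lem:color} and for $f(u)$.
\end{itemize}
This is $O(b(u))$ bits. The sorted list is built in $O(b(u))$ time when the record is created. Given the names of $u$ and of a neighbor $x$, it lets us find the port of $u$ that leads to $x$ in $O(\lambda)$ time, by binary search.

We set $\delta(v)=0$. Whenever the exploration moves from $u$ to a neighbor $x$ that is new or has $\delta(x)>\delta(u)+1$, it makes $u$ the parent of $x$ and sets $\delta(x)=\delta(u)+1$. We call this \emph{relaxing} $x$. A parent always has a smaller label than its child, so fetching $x$ takes $O(1+\delta(x))$ time.

\paragraph{Finding a record.}
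For each class we keep a trie on the digits of the recorded vertices. A record is attached at the shortest nonempty prefix of its digits that it shares with no other record of the class. The nodes of the tries are stored in a balanced search tree, with the pair (parent node, digit) as the key.

Given a name $x\in U$, the operation $\Find(x)$ follows the digits of $x$ until it reaches a record or leaves the trie. If $x$ has a record, then $\Find(x)$ returns it. Otherwise $\Find(x)$ returns nothing, or the record of some other vertex $w$. In the first case we can insert $x$ directly. In the second, given the name of $w$, we insert $x$ by extending the two paths until their digits differ.

Finding or inserting $x$ uses at most $h(x)$ levels, and so takes $O(\lambda h(x))$ time. The tries occupy $O(\sum_ub(u)h(u))$ bits.

\paragraph{Scanning a vertex.}
The exploration has a stage for each $j=0,1,\dots$ with $W_j\ne\emptyset$. At stage $j$, the operation $\Scan(u)$ applies to a recorded vertex $u$ of class at least $j$ that has not been scanned before. It \emph{handles} each unmarked port of $u$ whose endpoint $x$ has class at least $j$, as follows.
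\begin{enumerate}
\item Call $\Find(x)$. If it returns a record, recover the name of that record and compare it with $x$.
\item If no record was returned, or the names differ, create a record for $x$ and insert it.
\item Relax $x$, and mark the port of $x$ that leads to $u$.
\end{enumerate}

\begin{lemma}\label{lem:scan}
After $\Scan(u)$ at stage $j$, all neighbors of $u$ of class at least $j$ have records. No port handled by $\Scan(u)$ leads to a vertex that was scanned earlier.
\end{lemma}

\begin{proof}
A marked port leads to a scanned vertex, which has a record. This gives the first claim. For the second, suppose that a neighbor $x$ was scanned before $u$, at a stage $j'\le j$. The port from $x$ to $u$ was unmarked at that time, and $u$ has class at least $j'$. So that port was handled, and the port from $u$ to $x$ was marked.
\end{proof}

At the stages $j\le J$ we recover names by fetching. At later stages a fetch for every port would be too slow, so we scan vertices in groups.

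\paragraph{Growing a ball.}
The operation $\Grow(c)$ applies at a stage $j>J$ to an unscanned vertex $c$ of class $j$. Put $B_{-1}=\emptyset$ and $B_0=\{c\}$. For $r=0,1,\dots$, scan the vertices of $B_r\setminus B_{r-1}$, and let $B_{r+1}$ be $B_r$ together with the endpoints of the handled ports. Stop as soon as $|B_{r+1}|\le2|B_r|$. By Lemma~\ref{lem:scan}, no vertex is scanned twice. All these vertices lie in $X$, so the final $r$ is at most $\log|X|\le\lambda$.

We keep the name of $c$ during the operation. When a vertex joins the ball, we flag it and set its second link to the vertex from which it was reached. The name of any vertex in the ball can then be recovered from $c$ in $O(\lambda)$ time. We fetch from $v$ only when $\Find(x)$ returns a record outside the ball. In that case $x$ is not yet in the ball, and it joins at this step, whether or not the record is its own. Therefore
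\begin{equation}\label{eq:fetches}
\Grow(c)\text{ makes at most }|B_{r+1}|\le2|B_r|\text{ fetches, and it scans }|B_r|\text{ vertices.}
\end{equation}

\begin{construction}\label{con:space}
At stage $j$, compute $W_j$ by a breadth-first search of depth $13D_j$ from the entries of class $j$. When the search takes a vertex $c$ from its queue, it fetches $c$. If $c$ is unscanned, it calls $\Scan(c)$ when $j\le J$, and $\Grow(c)$ when $j>J$. It then locates the neighbors of $c$ of class at least $j$ with $\Find$, and relaxes them. Those of class $j$ are treated as usual in breadth-first search, and those of higher classes become entries.

After the last stage, color each $G[W_j]$ as in Lemma~\ref{lem:color}. Sort the records of $R_2$ by decreasing class and increasing color, and run $\mcA$ in this order. For each $u$, locate its neighbors of the same or higher class with $\Find$. Sort the earlier ones in $R_2$ by class, color and name, querying the ports of $u$ for the names, and pass them to $\mcA$.
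\end{construction}

\paragraph{Correctness.}
Inside $\Scan$, every identification is checked by comparing names. Outside $\Scan$, we call $\Find$ only on neighbors of a scanned vertex that are in the same or a higher class. These have records by Lemma~\ref{lem:scan}, so $\Find$ returns the right ones. Vertices with the same class and color are not adjacent, so the order in which we process them does not matter. Hence the construction performs the computation of Lemma~\ref{lem:correct}, and it uses only vertices of $U$.

\paragraph{Complexity.}
The search relaxes along the paths counted in \eqref{eq:depth}. So $\delta(c)\le28D_j$ when $c\in W_j$ leaves the queue, and at all later times. The operation $\Grow(c)$ assigns labels of at most $\delta(c)+\lambda+1$. Thus every fetch during stage $j$ takes $O(D_j+\lambda)$ time. Apart from the trie operations, we charge the time as follows.
\begin{itemize}
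\item At the stages $j\le J$, a fetch takes $O(\lambda)$ time, so $\Scan(u)$ takes $O(\lambda)$ time per port.
\item At the stages $j>J$, by \eqref{eq:fetches}, each vertex $u$ scanned by $\Grow$ pays for two fetches. Its class is at least $j$, so this costs $O(b(u))$. The rest of its scan takes $O(\lambda)$ time per port.
\item The search, the coloring and the final run make $O(\log D_j)$ visits to $u\in W_j$. Each visit begins with a fetch that takes $O(D_j)$ time. The remaining work, including the sorting, takes $O(\lambda b(u))$ time, because $\log D_j=O(\lambda)$.
\end{itemize}

Now consider the calls to $\Find(x)$, where $x\in V_j$. Each neighbor of $x$ causes $O(1)$ calls, and each neighbor in $V_j$ causes $O(\log D_j)$ further calls during the coloring. So there are $O(b(x))$ calls, which take $O(\lambda\,b(x)h(x))$ time. By \eqref{eq:budget}, the total time is $O(\ell\lambda)$.

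The records and the tries take $O(\ell)$ bits by \eqref{eq:budget}. The queue, the stack of a fetch and the lists being sorted have $O(|U|)$ items of $O(\lambda)$ bits each, which is again $O(\ell)$ bits. In addition we hold only $\alpha$, $\beta$, $O(1)$ names and the scratch space of Lemma~\ref{lem:color}. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{rem}
The proof is unchanged if $f(u)$ has $O(\log(2+\deg u))$ bits, since the record of $u$ has room for such a value. So the theorem also covers greedy vertex coloring.
\end{rem}

\subsection{Two Extensions}

\begin{theorem}\label{thm:growing}
Let $G$ be $d$-light with $1\le d\le\lambda/(\log\lambda)^2$, and let $F$ be as in Theorem~\ref{thm:main}. Then $F$ has a deterministic $\bigl(O(\ell/\log(\lambda/d)),\ o(\ell^2),\ 1/n\bigr)$-LCA.
\end{theorem}

\begin{proof}
In this range $T/d=\Omega(\sqrt{\lambda/d})$, and this tends to infinity. So Lemma~\ref{lem:whp} applies, and it gives $\vol(X)=O(\ell/\log(\lambda/d))$ and $|U|=o(\ell)$. Use Construction~\ref{con:time}.
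\end{proof}

The hypothesis of the next theorem holds, for example, for $G(n,d/n)$.

\begin{theorem}\label{thm:random}
Let $G$ and $F$ be as in Theorem~\ref{thm:main}. Suppose that for some constant $c$, every set of $k$ pairs of vertices is contained in $E$ with probability at most $(c/n)^k$. Then $F$ has a deterministic $(O(\log n),O(\log n),1/n)$-LCA.
\end{theorem}

\begin{proof}
The expected number of connected subgraphs with $k\le\ell$ vertices and $k+r$ edges is at most
\[
\sum_{k\le\ell}\binom nk k^{k-2}\,k^{2(r+1)}\Bigl(\frac cn\Bigr)^{k+r}\le\sum_{k\le\ell}(ec)^kk^{2r}\Bigl(\frac cn\Bigr)^r .
\]
This is at most $n^{-3}$ for a suitable constant $r$. So we may assume, in addition to the event of Lemma~\ref{lem:whp}, that the cycle space of $G[U]$ has dimension at most $r$. Then $G[U]$ has at most $2^r$ simple paths from $v$ to any vertex.

We simulate $\Pi_1$ and treat the light vertices by the plain procedure. By \eqref{eq:light}, this takes $O(\sqrt\ell)$ time and $O(\ell)$ bits. We evaluate $v$, if it is heavy, and the heavy endpoint of each edge leaving $W$, by recursion on earlier neighbors without memoization. The frame of a vertex $x$ holds the sorted ports of its earlier neighbors, their values, and the port that leads back to the caller. A call for $x$ takes $O(\deg x\log\deg x)$ time and bits, excluding its subcalls.

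The frames on the stack belong to distinct vertices of $X$, so they take $O(\ell)$ bits. Fix a path from $v$ to each vertex of $W$ inside $W$. Distinct calls for $x$ then correspond to distinct simple paths from $v$ to $x$ in $G[U]$. So there are at most $2^r$ calls for each $x$, and the total time is $O(\ell)$.
\end{proof}

\section{Tightness of the Bounds}\label{sec:tight}

The bounds in this section concern the number of queries. They hold with unlimited space and computation, even for an LCA that is designed for the given distribution and is required to be consistent only on its support.

\begin{theorem}\label{thm:lower}
There are a constant $c>0$ and a search problem $F^*$, solved by a crisp neighborhood-dependent online algorithm, with the following property. For all large $n$ and all integers $1\le d\le c\log n$, there is a $d$-light distribution on which every $(t,s,1/n)$-LCA for $F^*$ has
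\[
t\ge c\cdot\max\left\{2^{cd},\ \frac{\ell}{\log(2+\lambda/d)}\right\}.
\]
\end{theorem}

\paragraph{The online algorithm.}
Write a name as $2^k(2y+1)$, and put $m=2^k$ and $D=320k$. If $k\ge1$, let $a,b,a',b'$ be the four lowest digits of $y$ in base $m$, in decreasing order of significance. The vertex is a \emph{ball} if $a<b$ and $a'=b'=0$, and its two \emph{bins} are then $a$ and $b$.

In the algorithm $\mcA^*$, vertices that are not balls \emph{abstain}. An arriving ball considers its earlier neighbors that are balls with the same $k$. If there are fewer than $D/4$ of them, it abstains. Otherwise it counts how many of them were placed in each of its two bins. It places itself in the bin with the smaller count, taking $a$ in case of a tie. It also raises an \emph{alarm} if that count, including the ball itself, is at least $D/8$.

There are five possible outputs, and $\mcA^*$ is crisp. The feasible solutions of $F^*$ are the outputs of $\mcA^*$ under the various orders. We will show that on a suitable graph some ball must raise an alarm, and that many queries are needed to justify it.

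For a set $Y$ of vertices, let $e(Y)$ denote the number of edges inside $Y$.

\begin{lemma}\label{lem:base}
For all large $k$ there is a graph $H$ on $\{0,\dots,m-1\}$ whose degrees lie in $[D/2,2D]$, such that $e(Y)\le|Y|\bigl(4+6D\sqrt{|Y|/m}\bigr)$ for every $Y$.
\end{lemma}

\begin{proof}
Take $H\sim G(m,D/m)$. Since $D=320\log m$, the Chernoff bound shows that the degree condition holds with probability $1-o(1)$. Let $y=xm$ be a positive integer, and put $\theta=4+6D\sqrt x$. Then $eDx/(2\theta)\le\sqrt x/4$. The probability that some set of size $y$ spans at least $\theta y$ edges is at most
\[
\left(\frac ex\Bigl(\frac{eDx}{2\theta}\Bigr)^{\theta}\right)^{y}\le\Bigl(\frac ex\cdot\frac{x^2}{256}\Bigr)^y\le64^{-y}.
\]
The sum of these bounds over $y\ge1$ is $1/63$.
\end{proof}

\begin{lemma}\label{lem:load}
Suppose that distinct edges of $H$ are placed one at a time, each in an endpoint whose current load is at most that of the other endpoint. If some load reaches $D/8$, then at least $2^{-26}mD$ edges have been placed.
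\end{lemma}

\begin{proof}
Let $Y_s$ be the set of vertices with final load at least $s$. A vertex of $Y_{s+t}$ received $t$ edges while its load was at least $s$. The other endpoints of these edges then also had load at least $s$. Hence $e(Y_s)\ge t|Y_{s+t}|$.

Put $t_i=\lceil8+12D\sqrt{2^{i+1}/m}\,\rceil$. If $|Y_s|<2^{i+1}$, then Lemma~\ref{lem:base} gives $e(Y_s)<t_i2^i$. So $|Y_{s+t_i}|\ge2^i$ implies $|Y_s|\ge2^{i+1}$. We start from $|Y_{D/8}|\ge1$ and apply this for $i=0,\dots,k-23$. Since
\[
\sum_{i=0}^{k-23}t_i\le9k+41\cdot2^{-11}D\le D/16,
\]
we obtain $|Y_{D/16}|\ge2^{-22}m$. The lemma follows.
\end{proof}

\paragraph{The hard graphs.}
For each edge $\{a,b\}$ of $H$ with $a<b$, take the ball with digits $a,b,0,0$. Call two balls that share a bin a \emph{couple}. For each couple $\{e,f\}$, take two more vertices $z_{e,f}$ and $z_{f,e}$. The digits of $z_{e,f}$ are the bins of $f$ followed by the bins of $e$, so $z_{e,f}$ is not a ball. All these names are less than $2^{5k+1}$, and all other vertices of $[n]$ will be isolated.

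The graph $\Gamma$ has the three edges $ef$, $ez_{e,f}$ and $fz_{f,e}$ for each couple. It has at most $6mD^2$ edges, and its maximum degree is at most $8D$. A \emph{configuration} is a subgraph of $\Gamma$ in which each couple is either \emph{joined} (only the first edge is present) or \emph{split} (only the other two are present). Let $G_0$ be the configuration in which all couples are joined. Adjacency lists are sorted by name. By the choice of names, splitting a couple $\{e,f\}$ replaces one entry in the list of $e$ and one in the list of $f$, and leaves the other entries of these lists in place.

\begin{lemma}\label{lem:core}
Suppose that a deterministic algorithm gives feasible replies for $F^*$ on every configuration. Then on $G_0$ it makes at least $2^{-29}mD^2$ queries for the inquiry about some ball.
\end{lemma}

\begin{proof}
Consider any run of $\mcA^*$ on $G_0$. A ball that abstains is among the first $D/4$ balls to arrive at each of its two bins, so at most $mD/8$ balls abstain. There are at least $mD/4$ balls, so some bin receives at least $D/8$ of them. Hence every feasible solution contains an alarm. Let $e_0$ be a ball for which the algorithm reports an alarm, and let $Q$ be the number of queries that it makes for $e_0$.

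A query \emph{touches} the couple $\{e,f\}$ if it reads the port from $e$ to $f$ or from $f$ to $e$, or if it concerns $z_{e,f}$ or $z_{f,e}$. Each query touches at most one couple. Call a ball \emph{busy} if it belongs to at least $D/4$ touched couples. There are at most $8Q/D$ busy balls.

Obtain $G'$ from $G_0$ by splitting every untouched couple that contains a ball that is not busy. The $Q$ queries have the same answers in $G'$, so the algorithm reports an alarm at $e_0$ in $G'$ as well. Thus some run of $\mcA^*$ on $G'$ raises an alarm.

In $G'$, a ball that is not busy is adjacent to fewer than $D/4$ balls, so it abstains. Every couple of busy balls is joined, so each placed ball sees the true loads of its bins. By Lemma~\ref{lem:load}, at least $2^{-26}mD$ balls are placed. They are all busy, and so $8Q/D\ge2^{-26}mD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
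We give a distribution for each of the two terms.

For the second term, let $p=\min\{1/2,\,d/(8D)\}$, and let $k$ be the largest integer with $6mD^2\log(1/p)\le\ell/4$. Then $k$ tends to infinity with $n$, and $m\le\ell$, so the names fit in $[n]$. Since $D=O(\lambda)$, the maximality of $k$ gives
\[
mD^2=\Omega\bigl(\ell/\log(2+\lambda/d)\bigr).
\]
Keep each edge of $\Gamma$ independently with probability $p$. This distribution is $d$-light, with $\alpha=\max\{8D,d\}$. Every configuration has probability at least $p^{6mD^2}\ge2^{-\ell/4}$.

There are at most $\ell$ balls. So the probability that the LCA exceeds $t$ queries on some ball is at most $\ell/n<2^{-\ell/4}$. Fix the coins so that this bound holds over the choice of the graph. With these coins the LCA makes at most $t$ queries on every ball of $G_0$, and Lemma~\ref{lem:core} gives $t\ge2^{-29}mD^2$.

For the first term we may assume that $d$ is large. Take $k=\lfloor d/2560\rfloor$, so that $8D\le d$. For small $c$, the names fit in $[n]$ and $2mD<n$. Choose $G_0$ with probability $1/2$, and otherwise choose a uniformly random configuration. All degrees are at most $d$, so this distribution is $d$-light. Lemma~\ref{lem:core} applies for every fixing of the coins, and there are at most $mD$ balls. Hence some ball needs $2^{-29}mD^2=2^{\Omega(d)}$ queries with probability at least $1/(2mD)>1/n$.
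\end{proof}

\begin{rem}
The second term does not rely on the requirement that the LCA is always consistent. If the replies may be infeasible with probability $1/n$, we can still fix the coins so that the total failure probability is below that of any single configuration. Our proof of the first term does use this requirement.

The second term is also not an artifact of the small value of $\delta$. The higher digits of the names allow $\lfloor\sqrt n\rfloor$ disjoint independent copies of the random subgraph of $\Gamma$. With probability $1-o(1)$ one of them equals $G_0$, and then every LCA that is always consistent has an inquiry that needs $\Omega(mD^2)$ queries.
\end{rem}

Reingold and Vardi \cite{RV14} give LCAs with polylogarithmic time and space for every $d=O(\log\log n)$. Combining their result with Theorems~\ref{thm:growing} and~\ref{thm:lower}, we obtain the following.

\begin{corollary}
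Consider the problems solved by crisp neighborhood-dependent online algorithms, on $d$-light graphs with $d$ a positive integer.
\begin{enumerate}
\item For $d\le\log\log n/(\log\log\log n)^2$, the optimal time of an LCA with $\delta=1/n$, in the worst case over problems and distributions, is $\Theta\bigl(\log n/\log\frac{\log\log n}{d}\bigr)$. For constant $d$ this is $\Theta(\log n/\log\log\log n)$.
\item All these problems have LCAs with polylogarithmic time if and only if $d=O(\log\log n)$.
\end{enumerate}
\end{corollary}

\appendix

\section{Analysis of the Fingerprints}\label{app:hash}

We prove Lemma~\ref{lem:hash}. Put $M=2(8+C)\ell$, and let $P=n^{O(1)}$ be a prime with $P\ge2\ell\,2^{2M}$. In particular, the points $x+tn$ with $x\in[n]$ and $t\in[\ell]$ are distinct in $\F_P$.

\begin{lemma}\label{lem:indep}
Consider a fixed collection of digits of total length at most $M$ bits. An event determined by these digits has probability at most three times its probability for independent uniform digits.
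\end{lemma}

\begin{proof}
Let the digits have lengths $b_1,\dots,b_k$ and come from the points $z_1,\dots,z_k$. Then $k\le M/(8\lambda)\le\ell$. For nonzero $c\in\F_P^k$, consider the polynomial $\sum_ic_i(A+z_i)^\ell$ in the variable $A$. Its coefficient of $A^{\ell-r}$ is $\binom\ell r\sum_ic_iz_i^r$. Since $P>\ell$ and the Vandermonde matrix is invertible, the polynomial is nonzero, and so it has at most $\ell$ roots. Let $\omega=e^{2\pi\sqrt{-1}/P}$. Averaging first over $\beta$ gives
\[
\Bigl|\expect\,\omega^{\sum_ic_i\psi(z_i)}\Bigr|=\Pr_\alpha\Bigl[\sum_ic_i(\alpha+z_i)^\ell=0\Bigr]\le\ell/P .
\]

Fixing the $i$th digit confines $\psi(z_i)$ to an interval of at most $P2^{-b_i}+1$ residues. The Fourier coefficient of the indicator of an interval at frequency $c$, where $0<|c|\le P/2$, has absolute value at most $1/(2|c|)$. So the absolute values of all its coefficients sum to at most $2+\ln P\le2^{2\lambda}$. We expand the $k$ indicators and separate the term $c=0$. Each assignment of values to the digits then has probability at most
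\[
\prod_i\bigl(2^{-b_i}+1/P\bigr)+\frac\ell P\,2^{2\lambda k}\le2^{-\sum b_i}\Bigl(1+\frac{2^M}{P}\Bigr)^{\ell}+2^{-M}\le3\cdot2^{-\sum b_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Call $(x,t)\in K\times[\ell]$ a \emph{repeat} if $g(x,t)=g(x',t)$ for some $x'<x$ in the class of $x$, and give it the weight $b(x)$. If $t<h(x)$, then $x$ belongs to a group of at least two elements of its class with the same $t$th digit. At least half of the elements of such a group give repeats. Hence $\sum_xb(x)\min\{h(x)-1,\ell\}$ is at most twice the total weight of the repeats.

If this weight is at most $8\ell$, then every $h(x)$ is finite, because $b(x)\ell>16\ell$. In that case $\sum_xb(x)h(x)\le(16+C)\ell$, as required.

Otherwise there is a set $\mathcal T$ of triples $(x,x',t)$, with distinct pairs $(x,t)$, such that each triple witnesses a repeat and the total weight $w(\mathcal T)$ lies in $(8\ell,(8+C)\ell]$. For a fixed $\mathcal T$, the digits involved have at most $M$ bits. Revealing them in increasing order of $x$ shows that independent uniform digits satisfy all the equalities with probability $2^{-w(\mathcal T)}$. There are at most $\ell^3$ possible triples, and each has $2^{-b(x)/2}\le\ell^{-4}$. By Lemma~\ref{lem:indep}, the probability that some such $\mathcal T$ occurs is at most
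\[
3\sum_{\mathcal T}2^{-w(\mathcal T)}\le3\cdot2^{-4\ell}\sum_{\mathcal T}2^{-w(\mathcal T)/2}\le3\cdot2^{-4\ell}\bigl(1+\ell^{-4}\bigr)^{\ell^3}\le n^{-3}.\qedhere
\]
\end{proof}

\end{document}
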